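\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vv}{\mathfrak{v}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title[Jacobi curves, one section at a time]{Jacobi curves, one section at a time: flag curvature and the O'Neill formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dur\'an and Vit\'orio that computes the flag curvature of a Finsler metric from its Jacobi curves. The proof differentiates a single section of the curve twice. The same calculation exhibits the flag curvature as the minimum of a symplectic product, and the O'Neill formula for Finsler submersions follows by comparing two minima.
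\end{abstract}

\maketitle

\section{Introduction}

Pulling the vertical distribution back along an orbit of a Finsler geodesic flow produces a curve $\ell(t)$ of Lagrangian subspaces in one symplectic vector space, the \emph{Jacobi curve}. The main theorem of Dur\'an and Vit\'orio \cite[Theorem 3.12, with Propositions 3.9--3.11]{DV} identifies the linear invariants of this curve. Its Wronskian $W$ is the fundamental tensor and its Jacobi endomorphism $\bK$ is the curvature endomorphism $\bR$. The flag curvature is therefore a Rayleigh quotient of $\bK$ with respect to $W$.

The Riemannian case goes back to Ahdout \cite{Ah} and to Agrachev and Gamkrelidze \cite{AG}. For Finsler metrics see also Lee \cite{Lee}, and Li \cite{Li}, who allows a potential and computes with the coefficients of the Chern connection. The proof in \cite{DV} starts from the theory of fanning curves of \'Alvarez Paiva and Dur\'an \cite{AD1}. It turns the invariants of that theory into tensor fields on the tangent bundle, expresses them by Lie derivatives, and matches them in turn with the objects of Grifone \cite{Gr} and Foulon \cite{Fo}.

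We work instead with one section of $\ell$ at a time. A vector field $Y$ along the geodesic determines a section $a_Y$, and the identification of $\bK$ comes from two facts, each proved in a few lines:
\[
\ddot a_Y=-a_{\bR Y}\ \text{ if $Y$ is parallel},\qquad
\ddot a=-\bK a\ \text{ if $a$ and $\ddot a$ are sections of $\ell$}.
\]
The Wronskian is read off from $\omega=\sum\dd x^i\wedge\dd p_i$. This proves the whole theorem, including the part valid for arbitrary sprays (Theorem \ref{main}). We need neither the tensor fields just mentioned nor the horizontal derivative, and we quote no result about fanning curves or Jacobi fields. Allowing $Y$ to be non-parallel gives two further results.

\subsection*{The flag curvature as a minimum}
Every $Y$ of constant length satisfies
\begin{equation}\label{key}
\omega(\dot a_Y,\ddot a_Y)=\langle\bR Y,Y\rangle+3|Y'|^2 .
\end{equation}
So the flag curvature is the least value of $\omega(\dot a,\ddot a)$ among normalized sections through a given vector (Corollary \ref{minimum}). This description does not involve $\bK$ at all.

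\subsection*{The O'Neill formula}
The first application in \cite{DV} is an O'Neill formula for Finsler submersions \cite[Theorem 4.14]{DV}. It is deduced there from Vit\'orio's formula for the Jacobi endomorphism of a symplectically reduced curve, which is quoted as \cite[Theorem 4.5]{DV}; a similar reduction formula appears in \cite{ACZ}. Other routes go through osculating Riemannian metrics and the classical formula of O'Neill \cite{AD2,ON}, or through the fundamental equations of a submersion for the Chern connection \cite{HJ}. With \eqref{key} there is no reduced curvature to compute: the left-hand side is the same in the total space and in the base, and it only remains to minimize (Theorem \ref{oneill}).

\begin{remark}
Several ingredients are old, and we reprove them only to display the entire argument. Lemma \ref{normal} is the case of normal frames in \cite{AD1}. The bracket relations behind Lemma \ref{structure} are standard in the geometry of second order equations \cite{Gr,Fo}, and Lemma \ref{reduction} comes from \cite{AD2}. For Theorem \ref{main} our contribution is the shorter route. The right-hand side of \eqref{key} is the potential of Wilking's transversal Jacobi equation \cite{Wi} in rank one; Verdiani and Ziller \cite[Theorem A]{VZ} obtain it for unit fields built from a Lagrange tensor. In the Riemannian case, Micheli, Michor and Mumford \cite{MMM} derive O'Neill's formula from a different curvature expression suited to submersions, written with the cometric. We do not know of an earlier appearance of the minimum formula or of the resulting proof of the O'Neill formula.
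\end{remark}

Definitions are collected in \S\ref{prelim}. The main theorem and \eqref{key} are proved in \S\ref{curves}, and submersions are treated in \S\ref{subm}. We do not revisit the applications of \cite{DV} to projective changes and Katok perturbations.

\section{Preliminaries}\label{prelim}

Our conventions are those of \cite{DV}.

\subsection{Sprays and Finsler metrics}
Let $\pi:TM\backslash0\to M$ be the projection. The vertical lift of $w\in T_{\pi(v)}M$ at $v$ is $w^\vv=\frac{\dd}{\dd s}\big|_{0}(v+sw)$. Put $C_v=v^\vv$ and $\mathcal JX=(\dd\pi X)^\vv$. A \emph{spray} is a vector field $S$ on $TM\backslash0$ with $\mathcal JS=C$ and $[C,S]=S$. We denote its flow by $\Phi_t$.

If $S=y^i\partial_{x^i}-2G^i\partial_{y^i}$ in natural coordinates, the Lie derivative $[S,\mathcal J]$ fixes $\partial_{y^j}$ and reverses $\partial_{x^j}-(\partial_{y^j}G^i)\partial_{y^i}$. Its $(-1)$-eigenspace, the \emph{horizontal distribution}, is thus a complement to the vertical one. It contains $S$, because $[S,\mathcal J]S=[S,C]=-S$. We write $w^\hh$ for the horizontal lift and $\mathcal P_{\mathcal V}$ for the vertical projection.

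Fix any linear connection $\nabla$ on the vertical bundle such that, for all $X$,
\begin{equation}\label{LT}
\nabla_XC=\mathcal P_{\mathcal V}X,\qquad
\nabla_S(\mathcal JX)-\nabla_XC=\mathcal J[S,X].
\end{equation}
These are the hypotheses \textbf{L} and \textbf{T} of \cite{DV}; the Berwald, Cartan and Chern connections are examples. For a vector field $Y$ along a geodesic $\gamma$, the \emph{covariant derivative} $Y'$ and the \emph{curvature endomorphism} $\bR=\bR_{\dot\gamma}$ are defined by the following equalities along $\dot\gamma$:
\begin{equation}\label{defs}
(Y')^\vv=\nabla_SY^\vv,\qquad
(\bR Y)^\vv=\nabla_{[S,Y^\hh]}C-[\nabla_S,\nabla_{Y^\hh}]C .
\end{equation}
Here $Y$ is extended locally to $M$, which is possible since $\gamma$ is an immersion. We call $Y$ \emph{parallel} if $Y'=0$. A parallel field can be prescribed arbitrarily at any one time.

Now let $F$ be a Finsler metric, not necessarily reversible. The first and second fiber derivatives of $F^2/2$ at $v\neq0$ are the Legendre transform $\mathscr L(v)=g_v(v,\cdot)$ and the positive definite fundamental tensor $g_v$. Let $H=(F^*)^2/2$, where $F^*$ is the dual norm. Then $H\circ\mathscr L=F^2/2$, and $\mathscr L^{-1}$ is the fiber derivative of $H$. We use $\mathscr L$ to transfer canonical coordinates $(x,p)$ and the form $\omega=\sum\dd x^i\wedge\dd p_i$ to $TM\backslash0$. The geodesic spray is given by $\dot x=\partial_pH$, $\dot p=-\partial_xH$, so its flow preserves $\omega$. Since $\dd x(w^\vv)=0$ and $\dd p(w^\vv)=g_v(w,\cdot)$, we have
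\begin{equation}\label{omega}
\omega(X,w^\vv)=g_v(\dd\pi X,w),\qquad X\in T_vTM .
\end{equation}
If $\Pi=\operatorname{span}[v,w]$ is a plane with $g_v(v,w)=0$, its \emph{flag curvature} is
\begin{equation}\label{flag}
K_F(v,\Pi)=\frac{g_v(\bR_vw,w)}{F(v)^2\,g_v(w,w)} .
\end{equation}

\subsection{Fanning curves}
Let $\ell(t)$ be a smooth curve of $n$-dimensional subspaces of a $2n$-dimensional vector space $V$. A \emph{section} is a smooth curve $a(t)\in\ell(t)$. The curve $\ell$ is \emph{fanning} if a frame of sections, together with its derivative, is a basis of $V$ at each time.

\begin{definition}[\cite{AD1}]
The \emph{fundamental endomorphism} $\bF(t)\in\operatorname{End}(V)$ of a fanning curve is given by
\[
\bF a=0,\qquad \bF\dot a=a
\]
for the sections in a frame, and hence, by the Leibniz rule, for all sections. The \emph{horizontal curve} is $h=\ker(\dot\bF-\mathbf I)$ and the \emph{Jacobi endomorphism} is $\bK=\frac14\ddot\bF^2$. If $V$ is symplectic and $\ell$ is Lagrangian, the \emph{Wronskian} is the bilinear form on $\ell(t)$ given on sections by $W(a,c)=\omega(a,\dot c)$.
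\end{definition}

\begin{lemma}\label{normal}
We have $\dot\bF=-\mathbf I$ on $\ell$. If both $a$ and $\ddot a$ are sections, then $\dot a\in h$ and $\bK a=-\ddot a$.
\end{lemma}

\begin{proof}
For any section $c$, differentiating $\bF c=0$ gives $\dot\bF c=-c$. Differentiating $\bF\dot a=a$ gives $\dot\bF\dot a=\dot a$, because $\bF\ddot a=0$. One more derivative yields
\[
\ddot\bF a=-\dot a-\dot\bF\dot a=-2\dot a,\qquad
\ddot\bF\dot a=\ddot a-\dot\bF\ddot a=2\ddot a .
\]
Thus $\ddot\bF^2a=-4\ddot a$.
\end{proof}

\section{Jacobi curves and their sections}\label{curves}

\subsection{The invariants of the Jacobi curve}
Let $\gamma$ be a geodesic of a spray $S$, with $\dot\gamma(0)=v$. To a vector field $Y$ along $\gamma$ we attach two curves in the fixed space $V=T_vTM$,
\[
a_Y(t)=\dd\Phi_{-t}\bigl(Y(t)^\vv\bigr),\qquad
b_Y(t)=-\dd\Phi_{-t}\bigl(Y(t)^\hh\bigr),
\]
the lifts being taken at $\dot\gamma(t)$. As $Y$ varies, the vectors $a_Y(t)$ and $b_Y(t)$ fill out complementary subspaces of $V$. The first of these is the \emph{Jacobi curve} $\ell_v(t)$. The map $Y(t)\mapsto a_Y(t)$ identifies $T_{\gamma(t)}M$ with $\ell_v(t)$, and the sections of $\ell_v$ are exactly the curves $a_Y$.

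\begin{lemma}\label{structure}
We have $\dot a_Y=a_{Y'}+b_Y$ and $\dot b_Y=b_{Y'}-a_{\bR Y}$.
\end{lemma}

\begin{proof}
The fields $S$ and $Y^\hh$ are horizontal, so $\nabla_SC$ and $\nabla_{Y^\hh}C$ vanish identically. By \eqref{LT}, the definitions \eqref{defs} therefore read $(Y')^\vv=\mathcal J[S,Y^\hh]$ and $(\bR Y)^\vv=\mathcal P_{\mathcal V}[S,Y^\hh]$. Hence, along $\dot\gamma$,
\begin{align*}
[S,Y^\hh]&=(Y')^\hh+(\bR Y)^\vv,\\
[S,Y^\vv]&=\mathcal J[S,Y^\hh]+[S,\mathcal J]Y^\hh=(Y')^\vv-Y^\hh .
\end{align*}
Now use $\frac{\dd}{\dd t}\Phi_t^*X=\Phi_t^*[S,X]$.
\end{proof}

When $S$ is the geodesic spray of a Finsler metric, we write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for $g_{\dot\gamma(t)}$ and its norm. As the flow preserves $\omega$, equation \eqref{omega} gives
\begin{equation}\label{pairing}
\omega(a_Y,a_Z)=0,\qquad \omega(a_Y,b_Z)=\langle Y,Z\rangle .
\end{equation}

\begin{theorem}[Dur\'an--Vit\'orio]\label{main}
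For any spray, the Jacobi curve $\ell_v$ is fanning, its horizontal curve $h$ consists of the vectors $b_Y$, the component of $\dot a_Y$ in $\ell_v$ along $h$ is $a_{Y'}$, and
\[
\bK a_Y=a_{\bR Y}.
\]
For the geodesic spray of a Finsler metric $F$ one also has $W(a_Y,a_Z)=\langle Y,Z\rangle$. Consequently, if $\Pi=\operatorname{span}[v,w]$ is a plane with $g_v(v,w)=0$, and $a=w^\vv\in\ell_v(0)$, then
\[
K_F(v,\Pi)=\frac1{F(v)^2}\,\frac{W(0)\bigl(\bK(0)a,a\bigr)}{W(0)(a,a)} .
\]
\end{theorem}

\begin{proof}
Take $Y$ parallel. By Lemma \ref{structure}, $\dot a_Y=b_Y$ and $\ddot a_Y=-a_{\bR Y}$. The first equation, applied to a parallel frame, shows that $\ell_v$ is fanning. The second lets us apply Lemma \ref{normal}, which gives $b_Y\in h$ and $\bK a_Y=a_{\bR Y}$. Both conclusions are pointwise in $Y$, so they hold for every $Y$. The $b_Y$ exhaust $h$ because $h\cap\ell_v=0$. The assertions about the component of $\dot a_Y$ and about $W$ now follow from $\dot a_Y=a_{Y'}+b_Y$ and \eqref{pairing}. The last formula is then \eqref{flag}.
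\end{proof}

\subsection{The flag curvature as a minimum}
From here on $S$ is the geodesic spray of $F$.

\begin{lemma}\label{metric}
We have $\omega(b_Y,b_Z)=0$ and $\frac{\dd}{\dd t}\langle Y,Z\rangle=\langle Y',Z\rangle+\langle Y,Z'\rangle$.
\end{lemma}

\begin{proof}
Expanding in a parallel frame, we may assume that $Y$ and $Z$ are parallel, so that $\ddot a_Y,\ddot a_Z\in\ell_v$. The second derivative of $\omega(a_Y,a_Z)=0$ is then $2\omega(b_Y,b_Z)=0$. The derivative of $\langle Y,Z\rangle=\omega(a_Y,b_Z)$ equals $\omega(b_Y,b_Z)$, so it vanishes too.
\end{proof}

\begin{proposition}\label{identity}
Every $Y$ satisfies $\omega(a_Y,\dot a_Y)=|Y|^2$. If this function is constant, then
\[
\omega(\dot a_Y,\ddot a_Y)=\langle\bR Y,Y\rangle+3|Y'|^2 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{structure}, $\dot a_Y=a_{Y'}+b_Y$ and $\ddot a_Y=a_{Y''-\bR Y}+2b_{Y'}$. So \eqref{pairing} gives the first claim and, with Lemma \ref{metric},
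\[
\omega(\dot a_Y,\ddot a_Y)=2|Y'|^2-\langle Y''-\bR Y,Y\rangle .
\]
If $|Y|^2$ is constant, differentiating it twice gives $\langle Y'',Y\rangle=-|Y'|^2$.
\end{proof}

Parallel fields have constant length and make the term $3|Y'|^2$ vanish. This proves the following.

\begin{corollary}\label{minimum}
If $g_v(v,w)=0$ and $g_v(w,w)=1$, then
\[
K_F(v,\operatorname{span}[v,w])=\frac1{F(v)^2}\,\min_a\ \omega\bigl(\dot a(0),\ddot a(0)\bigr),
\]
where $a$ runs over the sections of $\ell_v$ with $a(0)=w^\vv$ and $\omega(a,\dot a)\equiv1$.
\end{corollary}

\begin{remark}
In the same way, $\omega(b_Y,\dot b_Y)=\langle\bR Y,Y\rangle$. For $Y\perp\dot\gamma$ the left-hand side is the Wronskian of the horizontal curve inside the contact hyperplane. So the flag curvature is positive (negative) exactly when this Wronskian is always positive (negative) definite, which is the twist criterion of \cite[Proposition 5.3]{DV}.
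\end{remark}

\section{The O'Neill formula for an isometric submersion}\label{subm}

\subsection{Isometric submersions}
A submersion $f:(M,F_1)\to(N,F_2)$ is \emph{isometric} if its derivative $f_*$ maps the closed unit ball of each tangent space onto the closed unit ball at the image point \cite{AD2}. Subscripts $1$ and $2$ will refer to the two metrics. Put
\[
\mathscr V=\ker f_*,\qquad
\mathcal N=\{v\in TM\backslash0:F_1(v)=F_2(f_*v)\},\qquad
\nu=f_*|_{\mathcal N}.
\]
The fibers of $\mathcal N$ over $M$ are the \emph{horizontal cones}.

\begin{lemma}\label{reduction}
The set $\mathcal N$ is a closed submanifold of $TM\backslash0$, and:
\begin{enumerate}
\item A vector $v\ne0$ lies in $\mathcal N$ if and only if $g_v(v,\mathscr V)=0$. At such a point, $w^\vv$ is tangent to $\mathcal N$ if and only if $g_v(w,\mathscr V)=0$.
\item The geodesic flow of $F_1$ preserves $\mathcal N$, the map $\nu$ carries it to the geodesic flow of $F_2$, and $\nu^*\omega_2=\omega_1|_{\mathcal N}$.
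\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates in which $f(x,z)=x$, and let $(p,q)$ be the momenta conjugate to $(x,z)$. A dual norm is a supremum over the unit ball, so
\begin{equation}\label{ham}
H_1(x,z,p,0)=H_2(x,p).
\end{equation}
If $\mathscr L_1(v)=(x,z,p,0)$, then $f_*v=\partial_pH_1=\partial_pH_2=\mathscr L_2^{-1}(x,p)$, and \eqref{ham} says that $v\in\mathcal N$. Conversely, any $v\in\mathcal N$ is a zero of the non-negative function $F_1^2-F_2^2\circ f_*$, so the fiber derivative of this function vanishes at $v$. That is, $\mathscr L_1(v)=\mathscr L_2(f_*v)\circ f_*$, a covector with $q=0$. Thus $\mathcal N=\{q=0\}$. This gives (1), since $\mathscr L_1(v)=g_v(v,\cdot)$ has fiber derivative $w\mapsto g_v(w,\cdot)$.

We have also shown that $\nu(x,z,p,0)=(x,p)$. On $\{q=0\}$ the form $\omega_1$ restricts to $\sum\dd x^i\wedge\dd p_i$, and by \eqref{ham} Hamilton's equations give $\dot q=0$, $\dot x=\partial_pH_2$, $\dot p=-\partial_xH_2$. This is (2).
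\end{proof}

\subsection{Comparison of the two minima}
Let $\gamma$ be the geodesic with $\dot\gamma(0)=v\in\mathcal N$. By Lemma \ref{reduction}, $f\circ\gamma$ is the geodesic with initial velocity $u=f_*v$. Let $E_t$ be the $g_{\dot\gamma(t)}$-orthogonal complement of $\mathscr V_{\gamma(t)}$. By the same lemma, $E_t$ contains $\dot\gamma(t)$ and is the tangent space of the horizontal cone at $\dot\gamma(t)$. Denote the orthogonal projections by $P_E$ and $P_{\mathscr V}$. The \emph{O'Neill endomorphism} acts on sections $Y$ of $E$ by
\[
AY=P_{\mathscr V}Y' .
\]
By the Leibniz rule it is pointwise in $Y$. In \cite{DV} it is defined by projecting $\dot a_Y$ first to $\ell_v$ along $h$, and then to the $W$-orthogonal complement of $\ell_v\cap T_v\mathcal N$. Theorem \ref{main} and Lemma \ref{reduction} show that the result is $a_{AY}$, so the two definitions agree.

\begin{theorem}[Dur\'an--Vit\'orio]\label{oneill}
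The map $f_*:(E_0,g_v)\to(T_{f(\gamma(0))}N,g_u)$ is an isometry, and every $w\in E_0$ satisfies
\begin{equation}\label{on}
g_u(\bR_uf_*w,f_*w)=g_v(\bR_vw,w)+3g_v(Aw,Aw).
\end{equation}
In particular, if $v,w$ are $g_v$-orthonormal and span $\Pi$, then
\[
K_{F_2}(u,f_*\Pi)=K_{F_1}(v,\Pi)+3g_v(Aw,Aw).
\]
\end{theorem}

\begin{proof}
The map $Y\mapsto Z=f_*Y$ is a bijection from sections of $E$ to vector fields along $f\circ\gamma$. By Lemma \ref{reduction}(1), $Y^\vv$ is tangent to $\mathcal N$, and $\dd\nu(Y^\vv)=Z^\vv$ because $f_*$ is linear on fibers. By Lemma \ref{reduction}(2), $a_Y$ is therefore a curve in $T_v\mathcal N$, and the fixed linear map $\dd\nu(v)$ takes it to $a_Z$. This map pulls $\omega_2$ back to $\omega_1$, so
\[
\omega_2(a_Z,\dot a_Z)=\omega_1(a_Y,\dot a_Y),\qquad
\omega_2(\dot a_Z,\ddot a_Z)=\omega_1(\dot a_Y,\ddot a_Y).
\]
Apply Proposition \ref{identity}. The first equality says $|Z|=|Y|$, which is the isometry statement. When this length is constant, the second says
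\[
\langle\bR Z,Z\rangle+3|Z'|^2=\langle\bR Y,Y\rangle+3|AY|^2+3|P_EY'|^2 .
\]
Put $t=0$ and minimize each side over the sections $Y$ of $E$ of constant length with $Y(0)=w$. On each side only the last term varies, and it can be made zero. On the left, take $Z$ parallel. On the right, solve the linear differential equation $P_EY'=0$ in $E$; the solution has constant length because $Y'\perp Y$. Equality of the two minima is \eqref{on}. The last formula follows from \eqref{flag}, since $u,f_*w$ are then $g_u$-orthonormal.
\end{proof}

\end{document}
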